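# Global convergence of the blob method at a fixed blob size, with applications to sampling and two-layer neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blob method for the weighted porous medium equation moves particles by the gradient flow of a mollified, nonconvex energy. It includes the maximum mean discrepancy (MMD) flow and the training of two-layer radial basis function networks. Craig, Elamvazhuthi, Haberland, and Turanova asked whether this flow reaches the global minimizer when the blob size $\varepsilon$ is fixed.

We prove that on the torus it does, for every sufficiently regular positive target, every initial density of finite entropy, and every $\varepsilon$ below a threshold that depends on the data. No noise, log-concavity, or closeness to equilibrium is needed. For square integrable initial densities, the energy gap is $O(1/t)$ uniformly in $\varepsilon$. With $N$ random initial particles and fixed $\varepsilon$, its expectation is $O(1/t+1/N)$. We also treat stochastic gradient descent, and deterministic sampling of non-log-concave targets on $\mathbb R^d$.

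The results on the torus cover Matérn, Wendland, and inverse multiquadric mollifiers. For the Gaussian, the energy bounds hold up to an error smaller than every power of $\varepsilon$. Exact convergence can fail: using the Leech lattice, we trap the Gaussian MMD flow in dimensions $d\ge24$, at every bandwidth, for targets arbitrarily close to the uniform density. It also fails under a confining potential.

## 1. Introduction

Many algorithms in statistics, control, and machine learning represent a density by finitely many points, chosen by gradient descent on a measure of the mismatch. The mismatch is usually convex in the empirical measure but far from convex in the positions. The basic question is whether descent nevertheless finds the target. Adding noise, as in Langevin dynamics, gives convergence through diffusion, but it gives up the determinism that makes these methods attractive for sampling and multi-agent coverage.

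Craig, Elamvazhuthi, Haberland, and Turanova [13] approached this question through a singular limit. They showed that, as the blob size $\varepsilon$ tends to zero, their particle method converges on bounded time intervals to a weighted porous medium equation, whose internal energy is displacement convex for log-concave targets. After their Theorem 1.5, they leave open whether the regularized flow itself converges to its minimizer as $t\to+\infty$, uniformly in the regularization.

We show that the answer is yes for periodic problems and a large class of mollifiers. It is no for the confined problem simulated in [13]. We also obtain error bounds that are explicit in time, in the number of particles, and in $\varepsilon$.

### 1.1. The regularized weighted porous medium equation

Unless stated otherwise, we work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Given a weight $\bar\rho>0$, a potential $V$, and a mollifier $\zeta_\varepsilon=\varepsilon^{-d}\zeta(\cdot/\varepsilon)$, the energy of [13] is
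$$
\mathcal F_\varepsilon(\mu)=\frac12\int\frac{|\zeta_\varepsilon*\mu|^2}{\bar\rho}\,dx+\int\zeta_\varepsilon*V\,d\mu .
$$
Set $w=1/\bar\rho$ and $f=\bar\rho\,(c-V)$, with the constant $c$ chosen so that $\int f=1$. On probability measures, $\mathcal F_\varepsilon$ differs by a constant from
$$
\mathcal R_\varepsilon(\mu)=\frac12\int|\zeta_\varepsilon*\mu-f|^2\,w\,dx. \tag{1.1}
$$
We regard $(w,f)$ as the data. The Wasserstein gradient flow is
$$
\partial_t\rho=\nabla\cdot(\rho\nabla u_\rho),\qquad u_\mu=\zeta_\varepsilon*\big(w\,(\zeta_\varepsilon*\mu-f)\big). \tag{1.2}
$$

Two cases are of particular interest.

* **Sampling.** If $V=0$ and $\int\bar\rho=1$, then $f=\bar\rho$ and $\mathcal R_\varepsilon(\mu)=\chi^2(\zeta_\varepsilon*\mu,\bar\rho)$, where $\chi^2(\rho,\bar\rho)=\frac12\int|\rho-\bar\rho|^2/\bar\rho$.
* **MMD flow.** If $w=1$ and $f=\zeta_\varepsilon*\nu$, then $2\mathcal R_\varepsilon(\mu)$ is the squared maximum mean discrepancy between $\mu$ and $\nu$ for the kernel $\zeta_\varepsilon*\zeta_\varepsilon$.

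Equation (1.2) is a pure transport equation. It has no diffusion, regions of vacuum persist, and its energy is not displacement convex.

Arbel, Korba, Salim, and Gretton [2] proved convergence of the MMD flow conditionally on a bound along the trajectory. For the Coulomb kernel, a maximum principle gives global convergence [5, 10]. For smoother Sobolev kernels, Chizat, Colombo, Colombo, and Fernández-Real [10] proved convergence from regular, positive initial data close to the target. Lin and Rigollet [19] proved global convergence at the rate $o(1/t)$ when the target is the uniform measure and the kernel commutes with the Laplacian. Other guarantees concern modified flows [7, 23]. We are not aware of an earlier global convergence theorem for the MMD flow, in general dimension, with a $C^2$ kernel and a nonuniform target.

### 1.2. Particle approximation

The empirical measure $\rho^N(t)=\frac1N\sum_i\delta_{X_i(t)}$ solves (1.2) when
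$$
\dot X_i=-\nabla u_{\rho^N}(X_i),\qquad i=1,\dots,N. \tag{1.3}
$$
This is the blob method. Its limit as $\varepsilon\to0$ was studied by Oelschläger [22], Lions and Mas-Gallic [20], and Carrillo, Craig, and Patacchini [6]. See [14] for more general diffusions and [1] for rates. The convergence theorem of [13] takes $N$ exponentially large in a power of $1/\varepsilon$. Kim and Park [18] have recently treated porous medium equations with drift whenever $N\varepsilon^d\to\infty$.

These results compare the regularized dynamics with a diffusion equation on a bounded time interval. Here $\varepsilon$ stays fixed, time is unbounded, and we compare the particles directly with the target.

### 1.3. Application to two-layer neural networks

If $w$ is a probability density, then $\mathcal R_\varepsilon(\rho^N)$ is the population risk of the network $z\mapsto\frac1N\sum_i\zeta_\varepsilon(X_i-z)$, with data distribution $w$ and target function $f$. Online stochastic gradient descent with step $\eta$ takes the form
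$$
X_i^{j+1}=X_i^j-\eta\,\big(\alpha_j\,\zeta_\varepsilon*\rho^N_j(z_j)-y_j\big)\nabla\zeta_\varepsilon(X^j_i-z_j), \tag{1.4}
$$
where $\rho^N_j$ is the empirical measure at step $j$. The samples $(z_j,\alpha_j,y_j)$ are i.i.d., independent of the initialization, and unbiased:
$$
\mathbb E\big[(\alpha\,\zeta_\varepsilon*\mu(z)-y)\nabla\zeta_\varepsilon(x-z)\big]=\nabla u_\mu(x)\quad\text{for all }x,\mu. \tag{1.5}
$$
In regression, $z\sim w$, $\alpha=1$, and $\mathbb E[y\mid z]=f(z)$. In sampling, one may take $z$ uniform, $\alpha=1/\bar\rho(z)$, and $y=0$. Each step then uses one evaluation of $\bar\rho$, whose normalizing constant can be absorbed into $\eta$. This avoids the interaction integrals that are computed analytically in [13].

General mean-field convergence theorems either add noise [21], or use homogeneity and assume that the flow converges [9]. For the present model, Javanmard, Mondelli, and Montanari [17] treated noisy stochastic gradient descent with uniform data and concave targets, in a limit where $\varepsilon\to0$.

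### 1.4. Assumptions

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\hat\zeta(\xi)=\int\zeta(x)e^{-i\xi\cdot x}dx$. We always assume the following about the mollifier.

> **(M)** $\zeta\in C^2(\mathbb R^d)$ is even and nonnegative, $\int\zeta=1$, $\hat\zeta>0$, and $\zeta+|\nabla\zeta|+|D^2\zeta|\le C\langle x\rangle^{-q}$ for some $q>d+1$.

Our key hypothesis limits the decay of its Fourier transform.

> **(F)** There are $s,a\ge0$ such that $\hat\zeta(\xi)\le C\langle\xi-\xi'\rangle^{s}e^{a|\xi-\xi'|}\,\hat\zeta(\xi')$ for all $\xi,\xi'$.

This holds with $a=0$ whenever $\hat\zeta$ is comparable to $\langle\xi\rangle^{-s}$. Examples are the Matérn mollifiers, $\hat\zeta=\langle\xi\rangle^{-s}$ with $s>d+2$, and the compactly supported Wendland functions of class $C^2$ [24]. It holds with $a=1$ for the inverse multiquadric $\zeta=c\langle x\rangle^{-q}$. It fails for the Gaussian.

The data must be positive, with regularity matched to the mollifier.

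> **(T)** For some $B\ge1$, we have $w,f\ge1/B$ and $\int f=1$. If $a=0$, the $C^{n_0}$ norms of $w$ and $f$ are at most $B$, where $n_0=2\lceil s\rceil+2d+4$. If $a>0$, then $w$ and $f$ extend holomorphically to $\{|\operatorname{Im}z|<1/B\}$ and are bounded there by $B$.

For the MMD flow, it suffices that $\nu$ satisfy the conditions imposed on $f$, since $\zeta_\varepsilon*\nu$ then satisfies them with the same $B$.

### 1.5. Main results

In the first two theorems, $\varepsilon_0$, $c$, and $C$ are positive constants that depend only on $d$, $\zeta$, and $B$.

**Theorem 1.1** (global convergence of the gradient flow). *Assume (M), (F), and (T), and let $0<\varepsilon\le\varepsilon_0$. Then $\mathcal R_\varepsilon$ has a unique minimizer $\nu_\varepsilon$ among probability measures, and $\zeta_\varepsilon*\nu_\varepsilon=f$. For every initial probability density $\rho_0$ of finite entropy, the solution $\rho_\varepsilon$ of (1.2) satisfies*
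$$
\mathrm{KL}(\rho_\varepsilon(t),\nu_\varepsilon)+c\int_0^t\|\zeta_\varepsilon*\rho_\varepsilon(r)-f\|_{H^1}^2\,dr\le \mathrm{KL}(\rho_0,\nu_\varepsilon)+C\,\mathcal R_\varepsilon(\rho_0) \tag{1.6}
$$
*for all $t\geq0$. As $t\to+\infty$, $\rho_\varepsilon(t)$ converges narrowly to $\nu_\varepsilon$, and $\mathcal R_\varepsilon(\rho_\varepsilon(t))=o(1/t)$. If $\rho_0\in L^2$, then*
$$
\mathcal R_\varepsilon(\rho_\varepsilon(t))\le C\|\rho_0\|_{L^2}^2/t, \tag{1.7}
$$
*and $\sup_{\varepsilon\le\varepsilon_0}W_1(\rho_\varepsilon(t),\nu_\varepsilon)\to0$.*

For the MMD flow, $\nu_\varepsilon=\nu$, so the target is recovered exactly. In general, (1.7) gives $W_1(\rho_\varepsilon(t),f)\le C(\varepsilon+\|\rho_0\|_{L^2}t^{-1/2})$. Hence any $W_1$ limit of $\rho_\varepsilon$ as $\varepsilon\to0$ that is uniform on bounded time intervals is uniform on $[0,+\infty)$. This is the consequence sought in [13].

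The same rate holds for finitely many particles, up to an error that does not grow with time.

**Theorem 1.2** (convergence with particle initial data). *Assume (M), (F), and (T), and let $0<\varepsilon\le\varepsilon_0$. Let the initial positions be i.i.d. with density $\rho_0\in L^2$.*

*(i) For all $N\ge1$ and $t\ge1$, the solution of (1.3) satisfies*
$$
\mathbb E\,\mathcal R_\varepsilon(\rho^N(t))\le C\left(\frac{\|\rho_0\|^2_{L^2}}{t}+\frac1{N\varepsilon^{d+2}}\right). \tag{1.8}
$$

*(ii) Suppose that (1.5) holds and $|\alpha|,|y|\le B$. If $0<\eta\le c\,\varepsilon^{2d+2}$ and $\eta M\ge1$, the iterates (1.4) satisfy*
$$
\frac1M\sum_{j=0}^{M-1}\mathbb E\,\mathcal R_\varepsilon(\rho^N_j)\le C\left(\frac{\|\rho_0\|^2_{L^2}}{\eta M}+\frac1{N\varepsilon^{d+2}}+\frac{\eta}{\varepsilon^{6d+6}}\right). \tag{1.9}
$$

**Corollary 1.3** (two-layer neural networks). *In the setting of Theorem 1.2(ii), fix $\varepsilon$ and $\rho_0$. For every $\delta\in(0,1)$, stochastic gradient descent with $O(\delta^{-1})$ neurons, $O(\delta^{-2})$ samples, and a step of order $\delta$ has expected risk at most $\delta$ at a uniformly chosen iterate.*

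Positivity of $f$ is only a normalization here. Any smooth target function becomes a positive probability density after an affine change of the output.

On $\mathbb R^d$, the sampling energy confines the particles by itself when $\bar\rho$ decays at infinity. This gives a deterministic sampler for multimodal targets, with no bias from the mollification.

**Theorem 1.4** (sampling on $\mathbb R^d$). *Let $\hat\zeta=\langle\xi\rangle^{-s}$ with $s>d+2$ an even integer. Let $\bar\rho=e^{-U}$ be a probability density on $\mathbb R^d$. Suppose that $U$ is smooth, that each of its derivatives of positive order is bounded, and that*
$$
\liminf_{|x|\to\infty}\ \frac{x}{|x|}\cdot\nabla U(x)>0. \tag{1.10}
$$
*There is $\varepsilon_0>0$, depending on $d$, $s$, and $U$, such that the following holds for $0<\varepsilon\le\varepsilon_0$. Let the particles solve (1.3) with $w=1/\bar\rho$ and $f=\bar\rho$, from i.i.d. positions with a bounded, compactly supported density $\rho_0$. Then, for all $t>0$ and $N\ge2$,*
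$$
\mathbb E\,\chi^2(\zeta_\varepsilon*\rho^N(t),\bar\rho)\le C\left(\frac1t+\frac{(\log N)^d}{N}\right),
$$
*where $C$ depends only on $d$, $s$, $U$, $\varepsilon$, and $\rho_0$.*

For the Gaussian mollifier, the bounds on the torus survive to all orders in $\varepsilon$.

**Theorem 1.5** (Gaussian mollifiers). *Let $\zeta$ be the standard Gaussian, and let $w,f\in C^\infty(\mathbb T^d)$ be positive with $\int f=1$. There is $\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and $p>0$, the bounds (1.7), (1.8), and (1.9) hold with $C_p\varepsilon^p$ added to their right-hand sides. The constants depend on $w$ and $f$ only through their lower bounds and bounds on finitely many derivatives.*

Our last theorem shows that none of the three main restrictions in Theorem 1.1 can simply be dropped.

**Theorem 1.6** (failure of global convergence).

*(i) (Gaussian kernel.) Let $d\ge24$, let $\zeta$ be the standard Gaussian, and let $\varepsilon>0$ be arbitrary. There are probability densities $\nu_n$, each a trigonometric polynomial, that converge to $1$ locally uniformly on $\mathbb C^d$ and have the following property. For each $n$, the MMD flow with target $\nu_n$ fails to converge to $\nu_n$ from some smooth, strictly positive initial density.*

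*(ii) (Dependence of $\varepsilon_0$ on the data.) Let $d=1$, $\hat\zeta=\langle\xi\rangle^{-4}$, and $\varepsilon<1/8$. There are a smooth positive weight $w$ and a smooth positive probability density $\nu$ such that, for $f=\zeta_\varepsilon*\nu$, the flow (1.2) fails to converge to $\nu$ from some smooth, strictly positive initial density.*

*(iii) (Confinement.) On $\mathbb R$, take $\bar\rho=1/2$, $V=0$, and $V_k(x)=\frac k2\operatorname{dist}(x,[-1,1])^2$, as in the simulations of [13]. Let $\zeta$ be Gaussian or Matérn. For every $k>0$ and $\varepsilon<2\|\zeta\|_{L^2}^2$, the gradient flow of $\mathcal F_{\varepsilon,k}(\mu)=\mathcal F_\varepsilon(\mu)+\int V_k\,d\mu$ fails to converge to the unique minimizer from some smooth, compactly supported initial density.*

For the target $\nu=1$, the Gaussian MMD flow converges from every smooth initial density [19]. Part (i) shows that this property is destroyed by arbitrarily small analytic perturbations of the target.

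### 1.6. Outline of approach and future directions

The proofs use a second Lyapunov functional: the entropy relative to the deconvolved target $\nu_\varepsilon$, plus a large multiple of the energy. In Section 3 we show that its dissipation controls the whole energy gap, at every probability measure. Section 4 deduces the convergence theorems on the torus. Section 5 treats $\mathbb R^d$, and Section 6 contains the counterexamples.

Several ingredients come from earlier work. That entropy dissipation gives an $H^1$ bound on the mollified density is due to Lions and Mas-Gallic [20]. The weighted version in [13, Theorem 4.1] has a right-hand side that grows with time. Lin and Rigollet [19] used entropy dissipation to obtain long-time convergence for the uniform target. Differentiating the entropy of the joint law of the particles, in place of a propagation of chaos estimate, is the method of Banerjee, Balasubramanian, and Ghosal [4] for Stein variational gradient descent. The joint entropy is also used in [18]. The main new ingredients are the coercivity estimate of Theorem 3.1, the tail estimate of Lemma 5.2, and the lattice construction of Section 6.2.

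Some questions remain. On the torus, $\varepsilon_0$ and $C$ come from a compactness argument and are not explicit. The factor $\varepsilon^{-d-2}$ in (1.8) is exponential in the dimension. Theorem 1.4 covers exponential tails but not Gaussian tails. Finally, we do not know the smallest dimension in which Theorem 1.6(i) holds.

## 2. Preliminaries

### 2.1. Basic notation

We write $Z\mu=\zeta_\varepsilon*\mu$ and $\mathcal R=\mathcal R_\varepsilon$. The symbol $\|\cdot\|$ denotes the $L^2(dx)$ norm, and $\mathrm{KL}(\mu,\nu)=\int\log(d\mu/d\nu)\,d\mu\ge0$. For a probability measure $\mu$, set
$$
g=Z\mu-f,\qquad\varphi=wg,\qquad u=u_\mu=Z\varphi,\qquad\mathcal D(\mu)=\int|\nabla u|^2d\mu .
$$
The functions $g$, $\varphi$, and $u$ are $C^2$.

On the torus, frequencies $k$ range over $2\pi\mathbb Z^d$, and $Z$ is the Fourier multiplier $\hat\zeta(\varepsilon k)$. In particular, $Z$ is injective. We identify $\zeta_\varepsilon$ with its periodization. For $\varepsilon\le1$ and $|\beta|\le2$, (M) gives
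$$
\|\partial^\beta\zeta_\varepsilon\|_{L^\infty}\le C\varepsilon^{-d-|\beta|},\qquad\|\partial^\beta\zeta_\varepsilon\|^2\le C\varepsilon^{-d-2|\beta|}. \tag{2.1}
$$

### 2.2. Convolution of measures

For a function $h$ on $\mathbb R^d$, write $h_\varepsilon=\varepsilon^{-d}h(\cdot/\varepsilon)$.

**Lemma 2.1** (comparison of mollifiers). *For every probability measure $\mu$, we have $\|h_\varepsilon*\mu\|_{L^2(m)}\le C\|Z\mu\|_{L^2(m)}$, with $C$ depending only on $h$ and $\zeta$, in each of the following cases:*

*(i) on $\mathbb T^d$, if $m=1$ and $|h|\le C\langle x\rangle^{-q'}$ with $q'>d$;*

*(ii) on $\mathbb R^d$, if $\log m$ is $\frac1{4\varepsilon}$-Lipschitz and $|h|\le Ce^{-|x|/4}$.*

*Proof.* Since $\hat\zeta>0$, we have $\zeta(0)>0$. Thus $\zeta\ge c$ on some cube $Q=[-\ell/2,\ell/2]^d$, and
$$
|h|\le\sum_{j\in\ell\mathbb Z^d}c_j\,\zeta(\cdot-j),\qquad c_j=c^{-1}\sup_{j+Q}|h| .
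$$
Since $\mu\ge0$, it follows that $|h_\varepsilon*\mu|\le\sum_jc_j\,Z\mu(\cdot-\varepsilon j)$. Translation by $\varepsilon j$ has norm $1$ on $L^2(m)$ in case (i), and norm at most $e^{|j|/8}$ in case (ii). The resulting series converges in both cases. ∎

### 2.3. Energy and entropy along the gradient flow

On the torus, $\nabla u_\mu$ is $C^1$ in $x$ and Lipschitz in $\mu$ for the $W_1$ metric. By the classical argument of Dobrushin [15], equation (1.2) has a unique global solution, which is the push-forward of $\rho_0$ by the $C^1$ flow of $-\nabla u_{\rho(t)}$. Differentiating (1.1) gives
$$
\frac{d}{dt}\mathcal R(\rho(t))=-\mathcal D(\rho(t)). \tag{2.2}
$$
This includes the particle solutions (1.3).

Given a positive probability density $\nu\in C^2$, let $b=\nabla\log\nu$ and define
$$
\mathcal I(\mu)=-\int(\Delta u+b\cdot\nabla u)\,d\mu,\qquad
\mathcal Q(X)=\frac1{N^2}\sum_{i=1}^N\int|\nabla\zeta_\varepsilon(X_i-z)|^2w(z)\,dz .
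$$
The term $\mathcal Q$ records the interaction of each particle with itself.

**Lemma 2.2** (derivative of the relative entropy). *If $\rho_0$ has finite entropy, then*
$$
\frac d{dt}\mathrm{KL}(\rho(t),\nu)=-\mathcal I(\rho(t)). \tag{2.3}
$$
*If $P_t$ is the law of the solution $X(t)$ of (1.3) and $P_0=\rho_0^{\otimes N}$, then*
$$
\frac d{dt}\,\frac1N\mathrm{KL}(P_t,\nu^{\otimes N})=\mathbb E\big[-\mathcal I(\rho^N(t))+\mathcal Q(X(t))\big]. \tag{2.4}
$$

*Proof.* Let $\Phi_t$ be the flow of a $C^1$ vector field $v$, let $P_t=(\Phi_t)_\#P_0$, and let $\pi$ be a positive $C^1$ density. By Liouville's formula, for $P_0$-almost every $x$,
$$
\frac d{dt}\log\frac{P_t}{\pi}(\Phi_t(x))=-(\nabla\cdot v+v\cdot\nabla\log\pi)(\Phi_t(x)).
$$
The right-hand side is bounded, so we may integrate against $P_0$. Taking $v=-\nabla u$ and $\pi=\nu$ gives (2.3).

For (2.4), take $v_i(X)=-\nabla u_{\rho^N}(X_i)$ and $\pi=\nu^{\otimes N}$. The variable $X_i$ enters $v_i$ both as the point of evaluation and through $\rho^N$. Hence $\nabla\cdot v=-\sum_i\Delta u(X_i)-N\mathcal Q(X)$, which gives the result. ∎

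Let $\sigma=\mu-\nu$. Since $\Delta u+b\cdot\nabla u=\nu^{-1}\nabla\cdot(\nu\nabla u)$ has integral zero against $\nu$, we may replace $\mu$ by $\sigma$ in the definition of $\mathcal I$. Moving $Z$ from $u=Z\varphi$ onto the measure gives
$$
\mathcal I(\mu)=\int\nabla\varphi\cdot\nabla Z\sigma\,dx-\int\nabla\varphi\cdot Z(b\sigma)\,dx. \tag{2.5}
$$

## 3. An $H^1$ bound by the dissipation of entropy and energy

The following inequality is the key estimate of the paper. It requires no regularity, positivity, or smallness of $\mu$, so it applies equally to densities and to empirical measures.

**Theorem 3.1** (coercivity of the total dissipation). *Assume (M), (F), and (T). There are $\varepsilon_0,c,\Lambda>0$, depending only on $d$, $\zeta$, and $B$, such that the following holds for $\varepsilon\le\varepsilon_0$. The function $\nu=Z^{-1}f$ is a positive probability density, and every probability measure $\mu$ satisfies*
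$$
\mathcal I(\mu)+\Lambda\,\mathcal D(\mu)\ge c\,\|Z\mu-f\|_{H^1}^2. \tag{3.1}
$$

### 3.1. Proof sketch

With this choice of $\nu$ we have $Z\sigma=g$, so (2.5) is an exactly quadratic expression in $g$. Assumption (F) makes its second term of lower order, and we obtain $\mathcal I\ge c\|\nabla g\|^2-C\|g\|^2$. Thus the entropy dissipation controls high frequencies, but it may have the wrong sign at low frequencies.

The energy dissipation $\mathcal D$ gives no information where $\mu$ vanishes. However, for small $\varepsilon$ it controls $(f+g)\nabla\varphi$ in a weak norm, and $f+g$ is bounded below on the set $\{\varphi>0\}$. Since $g$ has mean zero, control on that set is enough for the low frequencies.

### 3.2. Preliminaries for the proof

**Lemma 3.2** (deconvolution of the target). *Assume (M), (F), and (T). For small $\varepsilon$, $\nu=Z^{-1}f$ is a probability density with $\nu\ge1/(2B)$ and $\|b\|_{C^1}\le C$. Moreover, every finite signed measure $\sigma$ satisfies*
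$$
\|Z(b\sigma)\|\le C\|Z\sigma\|. \tag{3.2}
$$

*Proof.* Since $\zeta$ has a finite first moment, $|1-\hat\zeta(\xi)|\le C|\xi|$. Using (F) with $\xi=0$, we get
$$
|\hat\nu(k)-\hat f(k)|=\frac{1-\hat\zeta(\varepsilon k)}{\hat\zeta(\varepsilon k)}|\hat f(k)|\le C\varepsilon\langle k\rangle^{s+1}e^{a\varepsilon|k|}|\hat f(k)|,
$$
and $\hat\nu(0)=1$.

If $a=0$, then $|\hat f(k)|\le C\langle k\rangle^{-n_0}$. Hence $\nu-f=O(\varepsilon)$ in $C^{\lceil s\rceil+d+2}$. For small $\varepsilon$, it follows that $\nu\ge1/(2B)$ and that $b$ is bounded in $C^{\lceil s\rceil+d+1}$.

If $a>0$, then $|\hat f(k)|\le Be^{-|k|/B}$. For $a\varepsilon\le1/(4B)$, it follows that $\nu-f=O(\varepsilon)$ on $\{|\operatorname{Im}z|\le1/(2B)\}$. By Cauchy's estimates, $\operatorname{Re}\nu\ge1/(2B)$ on a narrower strip whose width is independent of small $\varepsilon$. So $b$ is holomorphic and bounded on a fixed strip, and $|\hat b(k)|\le Ce^{-c|k|}$.

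In both cases, $\|b\|_{C^1}\le C$ and $\sum_l\langle l\rangle^se^{a\varepsilon|l|}|\hat b(l)|\le C$ for small $\varepsilon$. By (F),
$$
\big|\widehat{Z(b\sigma)}(k)\big|\le C\sum_l\langle l\rangle^se^{a\varepsilon|l|}|\hat b(l)|\,\big|\widehat{Z\sigma}(k-l)\big| .
$$
Young's inequality and Plancherel's theorem give (3.2). ∎

The next lemma does not use (F). Its first step is a form of the mollifier exchange lemma [6, Lemma 2.2].

**Lemma 3.3** (control of low frequencies). *Assume (M). Suppose that $w,f\ge1/B'$, $\int f=1$, and $\|w\|_{C^1},\|f\|_{C^1}\le B'$. For each $\delta>0$, there are $\varepsilon_\delta,\Lambda_\delta>0$, depending only on $\delta,d,\zeta,B'$, such that*
$$
\|g\|^2\le\delta\|\nabla g\|^2+\Lambda_\delta\,\mathcal D(\mu)
$$
*for all $\varepsilon\le\varepsilon_\delta$ and all probability measures $\mu$.*

*Proof.* Let $\Psi$ be a smooth vector field on $\mathbb T^d$. Then
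$$
\int\Psi\cdot\nabla u\,d\mu=\int Z(\Psi\mu)\cdot\nabla\varphi\,dx,
\qquad
|Z(\Psi\mu)-\Psi\,Z\mu|\le\varepsilon\|\nabla\Psi\|_{L^\infty}\,h_\varepsilon*\mu,
$$
where $h(x)=|x|\zeta(x)$. Since $Z\mu=f+g$, Lemma 2.1(i) and the Cauchy–Schwarz inequality give
$$
\left|\int(f+g)\,\nabla\varphi\cdot\Psi\,dx\right|\le C_\Psi\Big(\mathcal D(\mu)^{1/2}+\varepsilon\,(1+\|g\|)\,\|\nabla\varphi\|\Big). \tag{3.3}
$$

Suppose the lemma fails for some $\delta$. Then there are $\varepsilon_j\to0$, admissible data $(w_j,f_j)$, and measures $\mu_j$ such that $\lambda_j=\|g_j\|$ satisfies
$$
\lambda_j^2>\delta\|\nabla g_j\|^2+j\,\mathcal D(\mu_j).
$$
Set $\psi_j=\varphi_j/\lambda_j$ and $\theta_j=\lambda_j/(1+\lambda_j)$. The sequence $\psi_j$ is bounded in $H^1$. Along a subsequence, $\psi_j\to\psi$ weakly in $H^1$ and strongly in $L^2$, the data converge uniformly to some $(w,f)$, and $\theta_j\to\theta\in[0,1]$. Since $\psi_j/w_j=g_j/\lambda_j$ and $\int g_j=0$,
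$$
\|\psi/w\|=1,\qquad\int\psi/w\,dx=0. \tag{3.4}
$$

Dividing (3.3) by $\lambda_j(1+\lambda_j)$ gives
$$
\left|\int\Big((1-\theta_j)f_j+\theta_j\frac{\psi_j}{w_j}\Big)\nabla\psi_j\cdot\Psi\,dx\right|\le C_\Psi\big(j^{-1/2}+\varepsilon_j\|\nabla\psi_j\|\big)\longrightarrow0 .
$$
The factor in parentheses on the left converges strongly in $L^2$, and $\nabla\psi_j$ converges weakly. Since $\Psi$ is arbitrary,
$$
\big((1-\theta)f+\theta\psi/w\big)\nabla\psi=0\quad\text{a.e.}
$$
The first factor is positive on $\{\psi>0\}$, for every $\theta\in[0,1]$. Hence $\nabla\psi_+=0$, and $\psi_+$ is constant. Thus either $\psi>0$ a.e. or $\psi\le0$ a.e. Both alternatives contradict (3.4). ∎

### 3.3. Proof of the $H^1$ bound

*Proof of Theorem 3.1.* We have $Z\sigma=g$ and $\nabla\varphi=w\nabla g+g\nabla w$. By (2.5), (3.2), and Young's inequality,
$$
\mathcal I(\mu)\ge c_1\|\nabla g\|^2-C_1\|g\|^2, \tag{3.5}
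$$
with $c_1,C_1>0$ independent of small $\varepsilon$. Lemma 3.3 with $\delta=c_1/(2C_1+2c_1)$ gives
$$
(C_1+c_1)\|g\|^2\le\tfrac{c_1}2\|\nabla g\|^2+\Lambda\mathcal D(\mu).
$$
Adding the two inequalities yields (3.1) with $c=c_1/2$. ∎

### 3.4. The Gaussian mollifier

We write $O(\varepsilon^\infty)$ for a quantity bounded by $C_p\varepsilon^p$ for every $p$, uniformly in $\mu$.

**Proposition 3.4** (coercivity to all orders). *In the setting of Theorem 1.5, for small $\varepsilon$ there is a probability density $\nu\ge c$, with $\|b\|_{C^1}\le C$, such that every probability measure $\mu$ satisfies*
$$
\mathcal I(\mu)+\Lambda\mathcal D(\mu)\ge c\|g\|_{H^1}^2-O(\varepsilon^\infty).
$$

*Proof.* Here $\hat\zeta(\xi)=e^{-|\xi|^2/2}$. Set $\hat\nu(k)=\hat f(k)/\hat\zeta(\varepsilon k)$ for $|k|\le1/\varepsilon$, and $\hat\nu(k)=0$ otherwise. Then $\nu\to f$ in $C^\infty$, so $b$ is bounded in each $C^j$ for small $\varepsilon$. Also, $Z\sigma=g+O(\varepsilon^\infty)$ in $H^1$.

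Consider the sum
$$
\widehat{Z(b\sigma)}(k)=\sum_l\hat\zeta(\varepsilon k)\,\hat b(l)\,\hat\sigma(k-l).
$$
If $|k|\le\varepsilon^{-3/2}$ and $|l|\le\varepsilon^{-1/2}$, then $\hat\zeta(\varepsilon k)\le e^2\hat\zeta(\varepsilon(k-l))$. By Young's inequality, these terms have $\ell^2$ norm at most $C\|Z\sigma\|$. Since $|\hat\sigma|\le2$, the remaining terms have $\ell^2$ norm at most
$$
C\varepsilon^{-d/2}\sum_{|l|>\varepsilon^{-1/2}}|\hat b(l)|+C\Big(\sum_{|k|>\varepsilon^{-3/2}}e^{-\varepsilon^2|k|^2}\Big)^{1/2}=O(\varepsilon^\infty).
$$
Thus (3.5) holds up to $O(\varepsilon^\infty)$. We conclude with Lemma 3.3 as before. ∎

## 4. Convergence of the gradient flows as $t\to+\infty$

*Proof of Theorem 1.1.* Let $\nu_\varepsilon=\nu=Z^{-1}f$. Then $\mathcal R(\nu)=0$, and $\nu$ is the only minimizer because $Z$ is injective. By (2.2), (2.3), and (3.1),
$$
\frac d{dt}\Big[\mathrm{KL}(\rho_\varepsilon,\nu)+\Lambda\mathcal R(\rho_\varepsilon)\Big]\le-c\,\|Z\rho_\varepsilon-f\|^2_{H^1}.
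$$
Integration gives (1.6). In particular, $t\mapsto\mathcal R(\rho_\varepsilon(t))$ is integrable on $(0,\infty)$. It is also nonincreasing, so it is $o(1/t)$ and
$$
t\,\mathcal R(\rho_\varepsilon(t))\le C\big(\mathrm{KL}(\rho_0,\nu)+\mathcal R(\rho_0)\big).
$$
If $\rho_0\in L^2$, both terms on the right are at most $C\|\rho_0\|^2$, because $\nu\ge1/(2B)$ and $\|\rho_0\|\ge1$. This proves (1.7).

For each fixed frequency $k$,
$$
|\hat\rho_\varepsilon(t,k)-\hat\nu(k)|\le\frac{\|Z\rho_\varepsilon(t)-f\|}{\hat\zeta(\varepsilon k)}\le C_k\,\mathcal R(\rho_\varepsilon(t))^{1/2},
$$
with $C_k$ independent of $\varepsilon\le1$. Fejér means converge uniformly on the class of $1$-Lipschitz functions. Hence $W_1(\rho_\varepsilon(t),\nu)\to0$, and the convergence is uniform in $\varepsilon$ when (1.7) holds. ∎

### 4.1. Extension to particles and to stochastic gradient descent

For i.i.d. initial positions, $\frac1N\mathrm{KL}(P_0,\nu^{\otimes N})=\mathrm{KL}(\rho_0,\nu)$. Independence also gives $\mathbb E\|Z\rho^N(0)\|^2\le\|\rho_0\|^2+\|\zeta_\varepsilon\|^2/N$. By (2.1),
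$$
\frac1N\mathrm{KL}(P_0,\nu^{\otimes N})+\Lambda\,\mathbb E\mathcal R(\rho^N(0))\le C\|\rho_0\|^2+\frac{C}{N\varepsilon^d},
\qquad\mathcal Q\le\frac C{N\varepsilon^{d+2}}. \tag{4.1}
$$

*Proof of Theorem 1.2(i).* Apply (3.1) to $\rho^N(t)$. By (2.2) and (2.4),
$$
\frac d{dt}\Big[\frac1N\mathrm{KL}(P_t,\nu^{\otimes N})+\Lambda\,\mathbb E\mathcal R(\rho^N(t))\Big]\le-c\,\mathbb E\mathcal R(\rho^N(t))+\frac C{N\varepsilon^{d+2}} .
$$
The bracket is nonnegative, and $\mathcal R(\rho^N(t))$ is nonincreasing. Integrating over $[0,t]$, dividing by $t\ge1$, and using (4.1) gives (1.8). ∎

*Proof of Theorem 1.2(ii).* For a fixed sample, one step is the map $X\mapsto X-\eta v(X)$, where
$$
v_i(X)=(\alpha Z\rho^N(z)-y)\nabla\zeta_\varepsilon(X_i-z).
$$
The Jacobian $J=Dv$ is symmetric, with blocks
$$
J_{il}=\delta_{il}\,(\alpha Z\rho^N(z)-y)D^2\zeta_\varepsilon(X_i-z)+\frac\alpha N\nabla\zeta_\varepsilon(X_i-z)\otimes\nabla\zeta_\varepsilon(X_l-z).
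$$
By (2.1), $|v_i|$ and the operator norm of $J$ are at most $L=C\varepsilon^{-2d-2}$, and we may take $L\ge1$. If $\eta L\le1/2$, the step lifts to the identity minus a contraction. It is therefore a $C^1$ diffeomorphism of $(\mathbb T^d)^N$.

Let $P_j$ be the density of $X^j$ conditional on the samples, and set
$$
H_j=\frac1N\,\mathbb E\log\frac{P_j}{\nu^{\otimes N}}(X^j)\ge0 .
$$
We use the change of variables formula, the bound $-\log(1-r)\le r+r^2$ for $|r|\le1/2$, and Taylor's theorem for $\log\nu$. These give
$$
\begin{aligned}
H_{j+1}-H_j&=\frac1N\mathbb E\Big[-\log\det(I-\eta J)-\sum_i\big(\log\nu(X^j_i-\eta v_i)-\log\nu(X^j_i)\big)\Big]\\
&\le\frac\eta N\,\mathbb E\Big[\operatorname{tr}J+\sum_ib(X_i^j)\cdot v_i\Big]+C\eta^2L^2 .
\end{aligned}
$$
The $j$th sample is independent of $X^j$. Averaging over it and using (1.5), exactly as in Lemma 2.2, we obtain
$$
H_{j+1}-H_j\le\eta\,\mathbb E\big[-\mathcal I(\rho^N_j)+\mathcal Q(X^j)\big]+C\eta^2L^2 .
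$$

The gradient and Hessian of $X\mapsto N\mathcal R(\rho^N)$ are the averages of $v$ and $J$ over the sample. Taylor's theorem therefore gives
$$
\mathbb E\mathcal R(\rho^N_{j+1})\le\mathbb E\mathcal R(\rho_j^N)-\eta\,\mathbb E\mathcal D(\rho_j^N)+\eta^2L^3 .
$$
By (3.1) and (4.1), the nonnegative quantity $H_j+\Lambda\mathbb E\mathcal R(\rho_j^N)$ changes in one step by at most
$$
-c\,\eta\,\mathbb E\mathcal R(\rho^N_j)+\frac{C\eta}{N\varepsilon^{d+2}}+C\eta^2L^3 .
$$
Summing over $j<M$ and dividing by $\eta M\ge1$ gives (1.9). ∎

*Proof of Corollary 1.3.* In (1.9), take $\eta=c'\delta$, $N=\lceil C'/\delta\rceil$, and $M=\lceil C'/(\eta\delta)\rceil$, with $c'$ small and $C'$ large depending on $\varepsilon$ and $\rho_0$. ∎

*Proof of Theorem 1.5.* Repeat the proofs of (1.7), (1.8), and (1.9), using Proposition 3.4 in place of Theorem 3.1. The error $O(\varepsilon^\infty)$ is constant in time, so it appears once in each time average. ∎

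## 5. Convergence of the particle method on $\mathbb R^d$

In this section we assume the hypotheses of Theorem 1.4. We let $B=\sup|\nabla U|$, take $\varepsilon\le1/(8B)$, and let $\mu=\frac1N\sum_i\delta_{X_i}$ be an empirical measure. Set
$$
\psi=Z\mu/\bar\rho=1+\varphi,\qquad\text{so that}\qquad g=\bar\rho\varphi,\qquad 2\mathcal R(\mu)=\int\varphi^2\bar\rho .
$$

We use two standard facts. First, the Matérn mollifier is the Bessel kernel of order $s$. It satisfies $e^{|x|/2}\partial^\beta\zeta\in L^\infty$ for $|\beta|\le2$, and $e^{|x|/2}\partial^\beta\zeta\in L^1$ for $|\beta|<s$. Second, by [3, Corollary 1.6], condition (1.10) implies a Poincaré inequality: there is $C_P<\infty$ such that
$$
\int\phi^2\bar\rho\le C_P\int|\nabla\phi|^2\bar\rho\qquad\text{whenever}\quad\int\phi\,\bar\rho=0 .
$$
Condition (1.10) also gives $\bar\rho\le Ce^{-c|x|}$. The functions $\bar\rho$, $Z\mu$, and $\psi$ decay exponentially with their first two derivatives, which justifies the integrations by parts below.

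Let $\nu=(1-\varepsilon^2\Delta)^{s/2}\bar\rho$, so that $Z\nu=\bar\rho$. Then $\nu/\bar\rho-1$ is $O(\varepsilon^2)$ uniformly on $\mathbb R^d$, and so is each of its derivatives. For small $\varepsilon$, $\nu$ is therefore a positive probability density, $b=-\nabla U+O(\varepsilon^2)$, and the derivatives of $b$ are bounded.

The first lemma is an analogue, at fixed $\varepsilon$, of the estimate of Chewi et al. [8] for the unregularized equation.

**Lemma 5.1** (coercivity from the Poincaré inequality). *For small $\varepsilon$, we have $\mathcal I(\mu)\ge\mathcal R(\mu)/C_P$.*

*Proof.* We have $\sigma=(1-\varepsilon^2\Delta)^{s/2}g$ in the sense of distributions. The Leibniz rule gives
$$
b\sigma=(1-\varepsilon^2\Delta)^{s/2}(bg)+\sum_{|\beta|<s}(\varepsilon\partial)^\beta(c_\beta g),\qquad\|c_\beta\|_{L^\infty}\le C\varepsilon .
$$
Applying $Z$, we find $Z(b\sigma)=bg+\sum_\beta(\partial^\beta\zeta)_\varepsilon*(c_\beta g)$. Convolution with $(\partial^\beta\zeta)_\varepsilon$ is bounded on $L^2(e^U)$ uniformly in $\varepsilon$, by Minkowski's inequality. Hence
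$$
\|Z(b\sigma)+g\nabla U\|_{L^2(e^U)}\le C\varepsilon\|\varphi\|_{L^2(\bar\rho)} .
$$
Since $\nabla g=\bar\rho\nabla\varphi-g\nabla U$, formula (2.5) gives
$$
\mathcal I(\mu)\ge\|\nabla\varphi\|^2_{L^2(\bar\rho)}-C\varepsilon\|\varphi\|_{L^2(\bar\rho)}\|\nabla\varphi\|_{L^2(\bar\rho)}.
$$
As $\int\varphi\bar\rho=0$, the Poincaré inequality gives the claim when $C\varepsilon\sqrt{C_P}\le1/2$. ∎

From now on $\varepsilon$ is fixed, and constants may depend on it. The weight $w=e^U$ is unbounded, so $\mathcal Q$ is no longer $O(1/N)$. However, particles far in the tails are pushed inward, and so they dissipate energy.

**Lemma 5.2** (self-interaction in the tails). *Let $m_N=\int\min(\bar\rho,1/N)\,dx$. For every $\delta\in(0,1)$ and all $N$ sufficiently large depending on $\delta$,*
$$
\mathcal Q(X)\le C\delta\,\mathcal R(\mu)+C_\delta\big(\mathcal D(\mu)+m_N\big),
$$
*where $C$ is independent of $\delta$, and neither constant depends on $N$ or $X$.*

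*Proof.* Both $\int|\nabla\zeta_\varepsilon(x-z)|^2e^{U(z)}dz$ and $\int\zeta_\varepsilon(x-z)^2e^{U(z)}dz$ are comparable to $e^{U(x)}$. Moreover,
$$
\frac1{N^2}\sum_i\zeta_\varepsilon(X_i-z)^2\le\min\big(Z\mu(z)^2,\ CZ\mu(z)/N\big).
$$
Therefore, with $A=\{U\le\log N+1/\delta\}$,
$$
\mathcal Q\le C\int_A\frac\psi N\,dx+C\int_{A^c}\psi^2\bar\rho\,dx. \tag{5.1}
$$

Let $H=\min(1,e^U/N)$. Then $\log H$ is $B$-Lipschitz and $\int H\bar\rho=m_N$. Since $\psi=1+\varphi$ and $H\le1$,
$$
\int H\psi\bar\rho\le m_N+\sqrt{2m_N\mathcal R},\qquad\int H\psi^2\bar\rho\le2m_N+4\mathcal R. \tag{5.2}
$$
On $A$ we have $1/N\le e^{1/\delta}H\bar\rho$. By (5.2), the first integral in (5.1) is at most $\delta\mathcal R+C_\delta m_N$.

For the second integral, we test the velocity against the outward field
$$
\Psi(x)=\min\big(1,\ \delta\,(U(x)-\log N)_+\big)\frac{x}{|x|}.
$$
For large $N$, on the support of $\Psi$ we have $H=1$, $|x|\ge1/\delta$, and $x\cdot\nabla U\ge c|x|$. Thus
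$$
|\Psi|^2\le H,\qquad|\nabla\Psi|\le C\delta H,\qquad\Psi\cdot\nabla U\ge c\,\mathbf 1_{A^c}.
$$
In particular, $|\Psi(x)-\Psi(z)|\le C\delta H(z)|x-z|e^{B|x-z|}$. It follows that
$$
\nabla\cdot Z(\Psi\mu)=\Psi\cdot\nabla Z\mu+E,\qquad|E|\le C\delta H\,h_\varepsilon*\mu,\qquad h(x)=e^{-|x|/4}.
$$
Lemma 2.1(ii), with the weight $m=He^U$, gives $\int\psi|E|\le C\delta\int H\psi^2\bar\rho$. Two integrations by parts now yield
$$
\begin{aligned}
\int\Psi\cdot\nabla u\,d\mu&=-\int\psi\,\nabla\cdot Z(\Psi\mu)\\
&=\frac12\int(\Psi\cdot\nabla U+\nabla\cdot\Psi)\,\psi^2\bar\rho-\int\psi E\\
&\ge c\int_{A^c}\psi^2\bar\rho-C\delta\int H\psi^2\bar\rho .
\end{aligned}
$$
The left-hand side is at most $\delta^{-1}\mathcal D+\delta\int H\,d\mu$. Since $H\le C\,ZH$, we have $\int H\,d\mu\le C\int H\psi\bar\rho$. By (5.2),
$$
\int_{A^c}\psi^2\bar\rho\le C\delta^{-1}\mathcal D+C\delta(\mathcal R+m_N).
$$
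Inserting both bounds in (5.1) completes the proof. ∎

*Proof of Theorem 1.4.* The function $X\mapsto\mathcal R(\rho^N)$ is $C^2$, and $2\mathcal R+1\ge cN^{-2}e^{U(X_i)}$ for every $i$. Its sublevel sets are therefore compact. Since $\rho_0$ has compact support, the initial energy is bounded uniformly in $N$. Thus, for each $N$, all trajectories exist globally and stay in one compact set, so (2.2) and (2.4) remain valid.

Choose $\delta$ in Lemma 5.2 so that $C\delta\le1/(2C_P)$. For large $N$, Lemmas 5.1 and 5.2 give
$$
\frac d{dt}\Big[\frac1N\mathrm{KL}(P_t,\nu^{\otimes N})+C_\delta\,\mathbb E\mathcal R(\rho^N(t))\Big]\le-\frac{1}{2C_P}\mathbb E\mathcal R(\rho^N(t))+C_\delta m_N .
$$
The bracket is nonnegative, and its initial value is bounded uniformly in $N$. Since $\mathcal R$ is nonincreasing, $\mathbb E\mathcal R(\rho^N(t))\le C(1/t+m_N)$. Finally, $\bar\rho\le Ce^{-c|x|}$ implies $m_N\le C(\log N)^d/N$. The finitely many remaining values of $N$ are covered by the bound on the initial energy. ∎

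## 6. Examples of nonconvergence

### 6.1. Stable equilibria

Since $\mathcal R$ is quadratic, any two probability measures satisfy
$$
\mathcal R(\mu)-\mathcal R(\mu_*)=\int u_{\mu_*}\,d(\mu-\mu_*)+\frac12\int|Z(\mu-\mu_*)|^2w\,dx. \tag{6.1}
$$

**Lemma 6.1** (trapping). *Let $\mu_*=\sum_im_i\delta_{x_i}$ be a finitely supported probability measure on $\mathbb T^d$. Suppose that $u_*=u_{\mu_*}$ satisfies $\nabla u_*(x_i)=0$ and $D^2u_*(x_i)>0$ for each $i$. Then for every $\delta>0$, each solution of (1.2) that starts in a sufficiently small narrow neighborhood of $\mu_*$ satisfies $\|Z(\rho(t)-\mu_*)\|<\delta$ for all $t\ge0$.*

*Proof.* Choose disjoint closed balls $B_i$ centered at $x_i$ such that $u_*\ge u_*(x_i)$ on $B_i$ and the outward normal derivative of $u_*$ is positive on $\partial B_i$. We have $\|\nabla u_\mu-\nabla u_*\|_{L^\infty}\le C\|Z(\mu-\mu_*)\|$. After decreasing $\delta$, we may therefore assume that $-\nabla u_\mu$ points strictly into each ball whenever $\|Z(\mu-\mu_*)\|\le\delta$.

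Given $\theta>0$, every $\rho_0$ close enough to $\mu_*$ satisfies
$$
\rho_0(B_i)\ge(1-\theta)m_i,\qquad\mathcal R(\rho_0)\le\mathcal R(\mu_*)+\theta,\qquad\|Z(\rho_0-\mu_*)\|<\delta .
$$
Until $\|Z(\rho(t)-\mu_*)\|$ first reaches $\delta$, no trajectory leaves any ball. Up to that time, $\rho(t)(B_i)\ge(1-\theta)m_i$, and so
$$
\int u_*\,d(\rho(t)-\mu_*)\ge-2\theta\|u_*\|_{L^\infty}.
$$
By (6.1) and the decrease of the energy, $\|Z(\rho(t)-\mu_*)\|^2\le C\theta$. If $C\theta<\delta^2$, the value $\delta$ is never reached. ∎

Every narrow neighborhood contains smooth, strictly positive densities. To prove parts (i) and (ii) of Theorem 1.6, it thus suffices to find such a measure $\mu_*$ and to take $\delta<\|Z(\nu-\mu_*)\|$.

### 6.2. The Gaussian kernel

We seek an atomic measure that is almost uniform at low frequencies, but is supported on the nondegenerate minima of a low-frequency trigonometric polynomial $p$. Exact uniformity is impossible, since it would force $\int\Delta p\,d\mu=0$. The Leech lattice allows us to come arbitrarily close.

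We use the following facts from [12, Chapters 4 and 10]. The Golay code has 759 words of weight 8, called octads, and their supports $O\subset\{1,\dots,24\}$ form a Steiner system $S(5,8,24)$. In particular, each index lies in one third of the octads, and all pairs of distinct indices lie in the same number of octads. Let $\mathbf 1=(1,\dots,1)$. In its integer scaling, the Leech lattice $\Gamma\subset\mathbb Z^{24}$ has minimal squared length 32, and it contains the vectors $8e_j$, $\mathbf 1-4e_j$, and $2\cdot\mathbf 1_O$.

*Proof of Theorem 1.6(i).* It suffices to treat $d=24$. In higher dimensions, we take a target and an initial density that do not depend on the remaining variables.

We use the variable $y=2\pi nx\in(\mathbb R/2\pi\mathbb Z)^{24}$, where $n$ is a large integer, and we pull back all functions and normalized measures to $\mathbb T^{24}$. In this variable, frequencies are vectors $k\in\mathbb Z^{24}$, and $Z^2$ is the multiplier $e^{-\tau|k|^2}$ with $\tau=(2\pi n\varepsilon)^2$. Set $\beta=e^{-\tau}$.

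*Step 1: the atomic measure.* Let $G$ be the finite group of points $\gamma$ such that $e^{ik\cdot\gamma}=1$ for all $k\in\Gamma$. Since $2\cdot\mathbf 1\in\Gamma$, the character $\omega(\gamma)=e^{i\mathbf 1\cdot\gamma}$ takes the values $\pm1$ on $G$. Define
$$
T_\gamma(y)=\gamma+\omega(\gamma)y,\qquad\mu_*=\frac1{|G|}\sum_{\gamma\in G}\delta_{T_\gamma(\beta\mathbf 1)} .
$$
We have $T_\gamma\circ T_{\gamma'}=T_{\gamma+\omega(\gamma)\gamma'}$, so $\mu_*$ is invariant under each isometry $T_\gamma$.

The Fourier coefficients of the uniform measure on $G$ vanish outside $\Gamma$, and $\mu_*$ is obtained from that measure by displacements of size $O(\beta)$. Hence $\hat\mu_*(k)=O(\beta)$ for $0<|k|^2<32$. Let $\mu_{\rm low}$ be the part of $\mu_*$ with frequencies $|k|^2<32$, and let $r=Z^2(\mu_*-\mu_{\rm low})$. Then $r$ is invariant under each $T_\gamma$, and $\|r\|_{C^2}\le Ce^{-32\tau}$.

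*Step 2: the polynomial.* For each octad, let $k_O=\mathbf 1-2\cdot\mathbf 1_O$. Then $|k_O|^2=24$ and $k_O\cdot\mathbf 1=8$. Set
$$
p(y)=\frac1{12}\sum_{j=1}^{24}\lambda_j\sin(4y_j)-\frac1{759}\sum_O\sin(k_O\cdot y),
$$
with coefficients $\lambda_j$ to be chosen. The frequencies $4e_j$ and $k_O$ all lie in $\mathbf 1+\Gamma$. For such a frequency $k$, we have $e^{ik\cdot\gamma}=\omega(\gamma)$, and so $\sin(k\cdot T_\gamma y)=\sin(k\cdot y)$. Thus $p$ is invariant under each $T_\gamma$.

The average of the vectors $k_O$ is $\frac13\mathbf 1$. The average $\Theta$ of the matrices $k_O\otimes k_O$ has unit diagonal and constant off-diagonal entries, and $\mathbf 1^{t}\Theta\mathbf 1=64$. Its off-diagonal entries are therefore $5/69$, and its eigenvalues are $8/3$ and $64/69$. Direct differentiation gives
$$
\partial_jp(\beta\mathbf 1)=\tfrac13(\lambda_j\cos4\beta-\cos8\beta),\qquad
D^2p(\beta\mathbf 1)=\sin(8\beta)\,\Theta-\tfrac43\sin(4\beta)\operatorname{diag}(\lambda_j).
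$$

Choose $\lambda_j$ so that $p+e^{28\tau}r$ has a critical point at $\beta\mathbf 1$, namely
$$
\lambda_j=\frac{\cos8\beta-3e^{28\tau}\partial_jr(\beta\mathbf 1)}{\cos4\beta}=1+O(\beta^2).
$$
Since $8\cdot\frac{64}{69}-\frac{16}3=\frac{48}{23}$, we obtain, for large $n$,
$$
D^2(p+e^{28\tau}r)(\beta\mathbf 1)\ge\Big(\frac{48}{23}\beta-O(\beta^3)-O(e^{-4\tau})\Big)I>0 .
$$
By invariance, every atom of $\mu_*$ is a nondegenerate local minimum of $p+e^{28\tau}r$.

*Step 3: the target.* Define
$$
\nu_n=\mu_{\rm low}-e^{-28\tau}Z^{-2}p .
$$
The frequencies of $p$ satisfy $0<|k|^2\le24$. Thus $\nu_n$ has mean one, and $\nu_n-1$ is a trigonometric polynomial with frequencies $|k|^2<32$ and coefficients $O(e^{-\tau})$. In the original variable, $|\nu_n-1|\le Ce^{CAn-(2\pi n\varepsilon)^2}$ on $\{|\operatorname{Im}x|\le A\}$. So $\nu_n\to1$ locally uniformly on $\mathbb C^{24}$, and $\nu_n$ is positive for large $n$.

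For this target,
$$
u_{\mu_*}=Z^2(\mu_*-\nu_n)=e^{-28\tau}(p+e^{28\tau}r).
$$
By Step 2, Lemma 6.1 applies. ∎

### 6.2. Dependence of the threshold on the data

*Proof of Theorem 1.6(ii).* Here $\zeta(x)=\frac14(1+|x|)e^{-|x|}$, so $\zeta''>0$ for $|x|>1$. The periodization of $\zeta_\varepsilon$ is therefore strictly convex on $(\varepsilon,1-\varepsilon)$. It is symmetric about $1/2$, so
$$
\kappa=\zeta_\varepsilon(1/8)-\zeta_\varepsilon(3/8)>0 .
$$
Let $w$ and $\nu$ be smooth, positive, even approximations of $\delta_{1/8}+\delta_{-1/8}$ and $\delta_{1/2}$, respectively, and take $\mu_*=\delta_0$. Then $u_{\mu_*}$ is even. As the approximations improve, it converges in $C^2$ to
$$
\kappa\big(\zeta_\varepsilon(\cdot-1/8)+\zeta_\varepsilon(\cdot+1/8)\big).
$$
For sufficiently good approximations, $u_{\mu_*}'(0)=0$ and $u_{\mu_*}''(0)>0$, so Lemma 6.1 applies. ∎

### 6.3. The confining potential

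In the last example, the minimizer has a gap in its support, and mass cannot cross the gap.

*Proof of Theorem 1.6(iii).* The energy is $\mathcal F_{\varepsilon,k}(\mu)=\|Z\mu\|^2+\int V_k\,d\mu$. It is lower semicontinuous, strictly convex along linear interpolations, and has tight sublevel sets. It therefore has a unique minimizer $\mu_*$.

The velocity of the gradient flow is $-\Phi_\mu'$, where $\Phi_\mu=2K*\mu+V_k$ and $K=\zeta_\varepsilon*\zeta_\varepsilon$. The kernel $K$ is again Gaussian or Matérn, so it is $C^2$ and $K'<0$ on $(0,\infty)$. By minimality, $\Phi_*=\Phi_{\mu_*}$ attains its global minimum at every point of $\operatorname{supp}\mu_*$. In particular, the support is compact, and the expansion (6.1) gives
$$
\|Z(\mu-\mu_*)\|^2\le\mathcal F_{\varepsilon,k}(\mu)-\mathcal F_{\varepsilon,k}(\mu_*). \tag{6.2}
$$

Let $x_-$ and $x_+$ be the extreme points of the support. A Dirac mass has energy at least $\|\zeta\|^2/\varepsilon>1/2$, while the uniform measure on $[-1,1]$ has energy at most $1/2$. Hence $x_-<x_+$.

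Now $\Phi_*'(x_+)=0$ and $K'*\mu_*(x_+)<0$. It follows that $V_k'(x_+)>0$, so $x_+>1$. Likewise $x_-<-1$. Since $\Phi_*''$ jumps at $1$, the function $\Phi_*$ is not constant on $[x_-,x_+]$. Its values at the two endpoints agree, so $\Phi_*'(x_0)>0$ for some $x_0\in(x_-,x_+)$.

Suppose the energy of $\rho_0$ is close enough to the minimum. By (6.2) and the decrease of the energy, $\Phi_{\rho(t)}'(x_0)>0$ for all $t\ge0$. The mass of $S=(-\infty,x_0]$ is then nondecreasing in time.

Take $\rho_0$ to be a fine, compactly supported mollification of $(1-\theta)\mu_*+\theta\delta_{x_-}$, with $\theta>0$ small. Its energy is close to the minimum. Since $\mu_*(S)<1$, we also have $\rho_0(S)>\mu_*(S)$. Thus $\rho(t)(S)\ge\rho_0(S)>\mu_*(S)$ for all $t$. As $S$ is closed, $\rho(t)$ cannot converge narrowly to $\mu_*$. ∎
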